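\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{Exact vacuum stability limits and Higgs couplings in a $U(1)'$ model with scalar dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive necessary and sufficient conditions for the electroweak vacuum to be the global minimum of the tree-level potential of a nonuniversal $U(1)'$ model. The model has two Higgs doublets, a singlet coupled to them by a cubic term, and a complex scalar dark matter field. For the doublets and the first singlet the answer is in closed form: three small matrices must be copositive, and the inverse CP-even mass matrix must pass three elementary tests. No other stationary point has to be found. With the dark field included, we obtain a closed criterion for stability at all dark matter masses, and reduce the test at a given mass to one quintic. Points that obey the published unitarity and stability bounds of the model can fail these conditions. We also find the exact intervals that stability allows for the charged Higgs coupling of the diphoton decay and for the trilinear self-coupling. Without singlet mixing, for Yukawa couplings within $10\%$ of the standard model and $M_{H^\pm}\leq 300$ GeV, the trilinear deviation obeys $-15\%<\delta g<2\%$.
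\end{abstract}

\section{Introduction}

The couplings of the 125 GeV Higgs boson to gauge bosons and third-family fermions are now known to roughly ten percent \cite{LHC}, but the potential that produces its vacuum is largely untested. Models with an extra $U(1)'$ symmetry enlarge this potential. When two doublets have different $U(1)'$ charges, the singlet that breaks the new symmetry can link them through a cubic term. Such a potential may have several minima, and the electroweak one need not be the deepest.

Martinez, Nisperuza, Ochoa, Rubio and Sierra \cite{source} studied a family nonuniversal model of this kind with scalar dark matter (DM) \cite{model}. They bounded its quartic couplings using unitarity and positivity at large fields. With some couplings set equal and the diphoton data of the time, they found trilinear deviations between $0$ and $-72\%$. Both of their theoretical requirements can be solved completely by known methods: coupled-channel matrices for unitarity \cite{LQT,unitarity}, and copositivity for boundedness from below \cite{Kannike}. Neither decides whether the vacuum is the global minimum.

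That question has been settled for one doublet and a real singlet \cite{EKR}, and for the two Higgs doublet model (THDM). In the THDM, the use of field bilinears \cite{bilinears} leads to a discriminant evaluated at our vacuum alone \cite{discriminant}. For two doublets plus singlets, Refs.~\cite{N2HDM,2HDMS} give the differences in depth between stationary points. These depend on the competing point, which is located numerically. For potentials with a cubic term in three fields, there are analytic bounds along selected directions and numerical searches \cite{susy}, and a recent classification of the extrema of a 3-3-1 model \cite{331}. We know of no counterpart of the THDM discriminant for these potentials.

Our aim is to supply one, and so to complete the stability limits of Ref.~\cite{source} without assuming any relation among the couplings. The new step is an exact replacement of the cubic term by a piecewise quadratic function. It turns the search for a deeper vacuum into linear algebra. All results are analytic and at tree level. ``Stable'' always means that no field configuration has lower energy; we do not compute lifetimes of metastable vacua.

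Section \ref{sec:model} fixes the notation. Section \ref{sec:theory} derives the stability criterion with the DM field at zero, and Section \ref{sec:DM} includes that field. Sections \ref{sec:diphoton} and \ref{sec:trilinear} apply the criterion to the diphoton decay and the self-coupling. Section \ref{sec:conclusion} collects the results.

\section{The Model\label{sec:model}}

\subsection{Particle content}

We need only the following features of the model \cite{source,model}:
\begin{enumerate}
\item There are two doublets $\phi_1,\phi_2$ with $U(1)'$ charges $2/3$ and $1/3$ and vacuum values $v_1/\sqrt2$, $v_2/\sqrt2$. We write $v_1=vC_\beta$, $v_2=vS_\beta$, with $v=246$ GeV and $S,C,T$ for sine, cosine and tangent. Up to fermion mixing, $\phi_2$ gives mass to the top quark, and $\phi_1$ to the bottom quark and the tau.
\item A singlet $\chi_0$ of charge $-1/3$ has vacuum value $v_3/\sqrt2$. We do not assume $v_3\gg v$.
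\item The DM is a complex singlet $\sigma_0$ with a global phase symmetry and no vacuum value.
\end{enumerate}

\subsection{Higgs potential}

Let $x=(|\phi_1|^2,|\phi_2|^2,|\chi_0|^2,|\sigma_0|^2)$ and $\rho=|\phi_1^\dagger\phi_2|$, so that $x\geq0$ and $0\leq\rho^2\leq x_1x_2$. We call a configuration \emph{neutral} if $\rho^2=x_1x_2$. The only phase-dependent term is $f_2(\phi_2^\dagger\phi_1\chi_0+h.c.)$. After minimizing over the phase of $\chi_0$, the potential of Ref.~\cite{source} is
\begin{equation}
V=\mu\cdot x+x^T\Lambda(\lambda_5)\,x+\lambda_5'\rho^2-2f\rho\sqrt{x_3},
\label{V}
\end{equation}
where $f=|f_2|>0$, $\mu=(\mu_1^2,\mu_2^2,\mu_3^2,\mu_4^2)$ and
\begin{equation}
\Lambda(a)=\frac12\begin{pmatrix}
2\lambda_1&a&\lambda_6&\lambda_6'\\
a&2\lambda_2&\lambda_7&\lambda_7'\\
\lambda_6&\lambda_7&2\lambda_3&\lambda_8\\
\lambda_6'&\lambda_7'&\lambda_8&2\lambda_4
\end{pmatrix},\qquad \Lambda_N=\Lambda(\lambda_5+\lambda_5').
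\end{equation}
The electroweak vacuum is the neutral point $X=\frac12(v_1^2,v_2^2,v_3^2,0)$, with all $v_i>0$. We define $F$ and the mass scale $M$ by
\begin{equation}
F=f\sqrt{X_1X_2X_3}=\tfrac12M^2v^2S_\beta^2C_\beta^2 .
\end{equation}
The stationarity conditions and the vacuum energy are
\begin{equation}
\mu_i^2+2(\Lambda_NX)_i=F/X_i\quad(i=1,2,3),\qquad V_0=F-X^T\Lambda_NX .
\label{tadpole}
\end{equation}
The CP-even fluctuations $v_i\to v_i+h_i$ have the mass matrix
\begin{equation}
\mathcal M^2_{ij}=2(\Lambda_N)_{ij}v_iv_j+\frac{2F(2\delta_{ij}-1)}{v_iv_j},
\label{mass}
\end{equation}
and the remaining masses are
\begin{equation}
M_{A}^2=2F\sum_{i=1}^3\frac1{v_i^2},\qquad
M_{H^\pm}^2=M^2-\tfrac12\lambda_5'v^2,\qquad
M_\sigma^2=\mu_4^2+2(\Lambda_NX)_4 .
\end{equation}
We assume throughout that $X$ is a local minimum, with $\mathcal M^2$ positive definite, $M_{H^\pm}^2>0$ and $M_\sigma^2>0$.

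\section{Theoretical constraints\label{sec:theory}}

\subsection{Unitarity}

For completeness we specialize the known high-energy scattering matrices \cite{unitarity} to Eq.~(\ref{V}). The condition $|a_0|\leq1/2$ bounds by $8\pi$ the moduli of
\begin{equation}
\lambda_5-\lambda_5',\qquad\lambda_5+2\lambda_5',\qquad
\lambda_1+\lambda_2\pm\sqrt{(\lambda_1-\lambda_2)^2+\lambda_5'^{\,2}},
\label{unit1}
\end{equation}
and of the eigenvalues of the symmetric matrix
\begin{equation}
\begin{pmatrix}
6\lambda_1&2\lambda_5+\lambda_5'&\sqrt2\lambda_6&\sqrt2\lambda_6'\\
\ast&6\lambda_2&\sqrt2\lambda_7&\sqrt2\lambda_7'\\
\ast&\ast&4\lambda_3&\lambda_8\\
\ast&\ast&\ast&4\lambda_4
\end{pmatrix}.
\label{unit2}
\end{equation}
The other channels add no condition. The diagonal entries give $\lambda_{1,2}\leq4\pi/3$ and $\lambda_{3,4}\leq2\pi$, to be compared with $\lambda_{1,2,3}<4\pi$ in Ref.~\cite{source}.

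\subsection{Vacuum stability}

\subsubsection{Large fields and vanishing fields}

A symmetric matrix $A$ is copositive if $y^TAy\geq0$ for all $y\geq0$. The following criteria are known \cite{copositive,Kannike}. In order two, the conditions are $A_{ii}\geq0$ and $\bar A_{ij}\equiv A_{ij}+\sqrt{A_{ii}A_{jj}}\geq0$. In order three, one needs these and
\[
\sqrt{A_{11}A_{22}A_{33}}+A_{12}\sqrt{A_{33}}+A_{13}\sqrt{A_{22}}+A_{23}\sqrt{A_{11}}
+\sqrt{2\bar A_{12}\bar A_{13}\bar A_{23}}\geq0 .
\]
A matrix of order four with copositive principal submatrices of order three fails to be copositive exactly when $\det A<0$ and $\mathrm{adj}\,A$ has no negative entry.

We introduce a matrix with indices $0,1,\dots,4$,
\begin{equation}
K=\begin{pmatrix}-V_0&\mu^T/2\\ \mu/2&\Lambda\big(\lambda_5+\min(0,\lambda_5')\big)\end{pmatrix},
\end{equation}
and write $K[I]$ for its principal submatrix on the indices $I$. The quartic part of $V$ is nonnegative if and only if $K[1234]$ is copositive, or $K[123]$ when $\sigma_0=0$. In that case the corresponding blocks of $\Lambda(\lambda_5)$ and $\Lambda_N$ are copositive too.

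If $x_1x_2x_3=0$ the cubic term vanishes, and the minimum of $V-V_0$ over $\rho$ is $(1,x)K(1,x)^T$. For example, $K[012]$ is copositive if and only if $V\geq V_0$ whenever $\chi_0=\sigma_0=0$. Hence every copositivity condition used below is necessary for stability.

\subsubsection{Charge breaking\label{sec:CB}}

We measure the bilinears from the vacuum:
\begin{equation}
z=x-X,\qquad t_i=\sqrt{x_i/X_i},\qquad u_i=t_i^2-1=z_i/X_i,\qquad \tau=\rho/\sqrt{X_1X_2}.
\end{equation}
Let $\ell=\lambda_5'X_1X_2/F=1-M_{H^\pm}^2/M^2$, so $\ell<1$. Eqs.~(\ref{V}) and (\ref{tadpole}) give
\begin{equation}
V-V_0=z^T\Lambda_Nz+M_\sigma^2x_4+F\left[2+u_1+u_2+u_3-2\tau t_3-\ell\,(t_1^2t_2^2-\tau^2)\right].
\label{shift}
\end{equation}
If $\ell\leq0$, this is smallest at the neutral value $\tau=t_1t_2$. If $0<\ell<1$, it is smallest at $\tau=\min(t_1t_2,t_3/\ell)$. Charge breaking therefore matters only in the region $\Omega=\{x\geq0:\,t_3\leq\ell t_1t_2\}$. There, at $\tau=t_3/\ell$,
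\begin{equation}
V-V_0=z^T\Lambda(\lambda_5)z+L(z)-F(1-\ell)^2/\ell ,
\end{equation}
with $L$ a linear form.

Suppose that this is negative at a point $X+z$ of $\Omega$. Follow the ray $X+z/w$, $w>0$, and let $w_-\leq1\leq w_+$ be the ends of the largest interval containing $w=1$ on which it stays in $\Omega$. Since $X\notin\Omega$, $w_+$ is finite. The function
\begin{equation}
w^2(V-V_0)=z^T\Lambda(\lambda_5)z+wL(z)-w^2F(1-\ell)^2/\ell
\end{equation}
is concave in $w$, so it is negative at one of the two ends. If that end is $w_-=0$, then $z\geq0$ and $z^T\Lambda(\lambda_5)z<0$, so the quartic part is negative somewhere. At any other end either $t_3=\ell t_1t_2$, which is a neutral point, or $t_3=0$. We conclude:

\medskip
\emph{If the quartic part is nonnegative and $V<V_0$ somewhere, then $V<V_0$ at a neutral point or at a point with $\chi_0=0$. The same holds within the subspace $\sigma_0=0$.}

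\subsubsection{Neutral configurations\label{sec:neutral}}

Whenever $i,j,k$ appear together below, they are a permutation of $1,2,3$. Define
\begin{equation}
\xi_k=\tfrac12(u_i+u_j-u_k),\qquad\text{so that}\qquad u_k=\xi_i+\xi_j .
\end{equation}
For each $k$, direct expansion gives
\begin{align}
2+u_1+u_2+u_3-2t_1t_2t_3&=(t_k-t_it_j)^2-u_iu_j,\\
u_iu_j&=\xi_k^2+\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3 .
\end{align}
At a neutral point, Eq.~(\ref{shift}) then becomes
\begin{equation}
V-V_0=Q(\xi,x_4)+FR+M_\sigma^2x_4,
\label{master}
\end{equation}
where
\begin{equation}
Q=z^T\Lambda_Nz-Fu_iu_j+F\xi_k^2,\qquad R=(t_k-t_it_j)^2-\xi_k^2 .
\label{QR}
\end{equation}
Neither $Q$ nor $R$ depends on the choice of $k$. The function $Q$ is a quadratic form in $(\xi,x_4)$, and we write $Q(\xi)=Q(\xi,0)$.

The remainder $R$ factorizes. With $p_0=1+t_1+t_2+t_3$ and $p_k=t_i+t_j-t_k-1$, one has
\[
\xi_k-(t_k-t_it_j)=\tfrac12p_0p_k,\qquad \xi_k+(t_k-t_it_j)=-\tfrac12p_ip_j .
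\]
The product and the sum of these relations are
\begin{equation}
R=\tfrac14\,p_0p_1p_2p_3,\qquad 4\xi_k=p_0p_k-p_ip_j .
\label{factor}
\end{equation}
We obtain three properties:
\begin{enumerate}
\item[(a)] $R\geq-\min_k\xi_k^2$, because Eq.~(\ref{QR}) holds for every $k$.

\item[(b)] $R<0$ implies $\xi_1\xi_2\xi_3<0$. Indeed, if $p_1p_2p_3<0$, then $p_k$ and $-p_ip_j$ have the same sign, which by Eq.~(\ref{factor}) is also the sign of $\xi_k$.

\item[(c)] Let $\xi\in\mathbb R^3$ satisfy $\xi_1\xi_2\xi_3<0$ and $|\xi_k|<|\xi_i|,|\xi_j|$. Then a positive multiple $s\xi$ is a field configuration at which (a) is an equality. To see this, take
\[
s=\frac{-2\xi_k}{(\xi_i+\xi_k)(\xi_j+\xi_k)}>0 .
\]
The relation $t_i^2=1+s(\xi_j+\xi_k)$ and its permutations give
\begin{equation}
t_i^2=\frac{\xi_i-\xi_k}{\xi_i+\xi_k}>0,\qquad
t_j^2=\frac{\xi_j-\xi_k}{\xi_j+\xi_k}>0,\qquad t_k=t_it_j .
\label{contact}
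\end{equation}
Hence $R=-s^2\xi_k^2$ at this point.
\end{enumerate}

Now set $\sigma_0=0$. By (a), $V-V_0\geq Q(\xi)-F\min_k\xi_k^2$. By (c), this lower bound is attained at one point of every ray covered by (c). Those rays and their negatives are dense in $\mathbb R^3$, and the bound is continuous, even and homogeneous of degree two. Therefore:

\medskip
\emph{No neutral point with $\sigma_0=0$ lies below the vacuum if and only if}
\begin{equation}
Q(\xi)\geq F\min(\xi_1^2,\xi_2^2,\xi_3^2)\qquad\text{for all }\xi\in\mathbb R^3 .
\label{criterion}
\end{equation}

\subsubsection{Closed form\label{sec:closed}}

The form $Q(\xi)$ is fixed by the physical spectrum. For $t_i=1+h_i/v_i$ we have
\begin{equation}
p_k=(\eta h)_k,\qquad \xi=\eta\tilde h,\qquad \tilde h_i=h_i+\frac{h_i^2}{2v_i},\qquad
\eta=\begin{pmatrix}-1/v_1&1/v_2&1/v_3\\1/v_1&-1/v_2&1/v_3\\1/v_1&1/v_2&-1/v_3\end{pmatrix}.
\label{eta}
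\end{equation}
Since $R$ starts at third order in $h$, Eq.~(\ref{master}) gives $Q(\xi)=\frac12\tilde h^T\mathcal M^2\tilde h$. Thus $Q(\xi)=F\,\xi^TD^{-1}\xi$, with the positive definite matrix
\begin{equation}
D=2F\,\eta\,(\mathcal M^2)^{-1}\eta^T .
\label{D}
\end{equation}

Suppose first that, for some $k$,
\begin{equation}
1<D_{kk}<\min\left(|D_{ik}|,|D_{jk}|\right).
\label{panic}
\end{equation}
Take for $\xi$ the $k$-th column of $D$. Then $Q=FD_{kk}<FD_{kk}^2=F\min_l\xi_l^2$, so (\ref{criterion}) fails. Eq.~(\ref{contact}), which is even in $\xi$, gives an explicit point below the vacuum.

Conversely, suppose that (\ref{criterion}) fails. After a rescaling, and a change of sign if needed, $Q<F$ somewhere in the closed set
\[
\mathcal C=\{\xi:\ \xi_1\xi_2\xi_3<0,\ \ |\xi_1|,|\xi_2|,|\xi_3|\geq1\}.
\]
As $Q(\xi)$ is positive definite, it attains its minimum on $\mathcal C$. At the minimizer $Q<F$, and by homogeneity at least one component has modulus one. There are three cases.
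\begin{enumerate}
\item \emph{Two components satisfy $\xi_i=-\xi_j=\pm1$.} Then $\xi_k\geq1$, so $u_k=0$ and $u_i,u_j\geq0$. Eq.~(\ref{QR}), written for the index $i$, gives $z^T\Lambda_Nz=Q-F<0$ with $z\geq0$. So $K[123]$ is not copositive.

\item \emph{Two components satisfy $\xi_i=\xi_j=\pm1$, and case 1 does not apply.} Then $\xi_k\leq-1$ and $u_i=u_j<0$. Multiplying $\xi$ by $s=1/|u_i|$ gives the configuration $t_i=t_j=0$, $t_k^2=s(\xi_i-\xi_k)\geq0$. Here $t_i-t_jt_k=0$, so $V-V_0=s^2(Q-F)<0$. So $K[0k]$ is not copositive.

\item \emph{Only $\xi_k$ has modulus one.} The other constraints are inactive, so $\xi$ minimizes $Q$ on the plane $\xi_k=\pm1$. Thus $\xi_l=\pm D_{lk}/D_{kk}$ and $Q=F/D_{kk}$. The inequalities $Q<F$ and $|\xi_i|,|\xi_j|>1$ are exactly (\ref{panic}).
\end{enumerate}

\subsection{Combined constraints\label{sec:combined}}

Sections \ref{sec:CB}--\ref{sec:closed} together prove our main result.

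\medskip
\emph{The electroweak minimum is a global minimum of the potential of $\phi_1$, $\phi_2$ and $\chi_0$, among all neutral, charge-breaking and CP-breaking configurations, if and only if}
\begin{gather}
K[123],\quad K[012]\quad\text{and}\quad K[03]\quad\text{are copositive},\label{main1}\\
D_{kk}\leq1\quad\text{or}\quad D_{kk}\geq\min\left(|D_{ik}|,|D_{jk}|\right),\qquad\text{for each }k=1,2,3 .\label{main2}
\end{gather}

Every quantity here is evaluated at our vacuum. Unitarity adds the bounds on (\ref{unit1}) and (\ref{unit2}). We note four consequences.

\begin{enumerate}
\item There are new order relations. By Eq.~(\ref{QR}), condition (\ref{criterion}) reads $z^T\Lambda_Nz\geq F\min(u_1u_2,u_1u_3,u_2u_3)$. Taking $u_k=0$ and $u_iu_j<0$, we find the necessary conditions
\begin{align}
\lambda_5+\lambda_5'&\leq2\sqrt{\lambda_1\lambda_2}+2M^2/v^2,\nonumber\\
\lambda_6&\leq2\sqrt{\lambda_1\lambda_3}+2M^2S_\beta^2/v_3^2,\label{order}\\
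\lambda_7&\leq2\sqrt{\lambda_2\lambda_3}+2M^2C_\beta^2/v_3^2 .\nonumber
\end{align}
The first is the THDM discriminant condition \cite{discriminant} in the present variables.

\item The bounds of Ref.~\cite{source} do not ensure stability. Take its benchmark $\lambda_1=\lambda_2=0.13$, $\lambda_5=\lambda_5'=-0.039$, $T_\beta=10$, $M_{H^\pm}=300$ GeV. Complete it with $\lambda_3=\lambda_4=\lambda_6=1$ and small positive values of the other quartic couplings. All its theoretical bounds hold, as does unitarity. For $v_3\gg v$, eliminating $h_3$ from Eq.~(\ref{mass}) shifts $\lambda_1$ by $-1/4$ and leaves a positive definite matrix, with lightest mass near 124 GeV. Yet the second line of (\ref{order}) fails for every $v_3>0.8$ TeV.

\item Condition (\ref{main2}) does not follow from (\ref{main1}). Choose $\lambda_5'=0$ and
\[
Q=F\left[\tfrac12\xi_1^2+(\xi_2-2\xi_1)^2+(\xi_3-2\xi_1)^2\right].
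\]
Then $Q<F\xi_1^2$ requires $\xi_2/\xi_1>1$ and $\xi_3/\xi_1>1$. In that region $u_2u_3>4\xi_1^2$, and $u_1/u_{2,3}>1$ prevents $t_2$ or $t_3$ from vanishing. Eqs.~(\ref{master}) and (\ref{QR}) then give (\ref{main1}). However, $D_{11}=2$ and $D_{21}=D_{31}=4$, and $V-V_0=-2F/81$ at $t_1=t_2^2=t_3^2=1/3$.

\item The criterion applies to any model with two doublets and a singlet that has this potential. It also covers the three-triplet potential of Ref.~\cite{331} when the orientation-dependent quartic terms are nonnegative. By Hadamard's determinant inequality, orthogonal triplets are then the lowest at fixed norms, and their potential is our neutral one with $\lambda_5'=0$.
\end{enumerate}

\section{Constraints for dark matter\label{sec:DM}}

If $\mu_4^2,\lambda_4,\lambda_6',\lambda_7'$ and $\lambda_8$ are all nonnegative, turning on $\sigma_0$ cannot lower $V$. Conditions (\ref{main1}) and (\ref{main2}) are then the complete answer. For general signs we distinguish two scenarios.

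\subsection{Scenario I: all DM masses}

Let $\mu_4^2$ vary with the other parameters fixed. It enters Eq.~(\ref{shift}) only through $M_\sigma^2x_4$. So the vacuum is stable for every $M_\sigma>0$ if and only if $V\geq V_0$ at $M_\sigma=0$, which we now set.

Expanding Eq.~(\ref{master}) near the vacuum shows that $Q(\xi,x_4)\geq0$ is necessary for $x_4\geq0$, and hence everywhere. We leave aside the boundary case where this form is singular, so it must be positive definite. We write it as $F\,(\xi,x_4)\hat D^{-1}(\xi,x_4)^T$, where
\begin{equation}
\hat D=2F\begin{pmatrix}\eta&0\\0&1\end{pmatrix}
\hat{\mathcal M}^{-1}
\begin{pmatrix}\eta^T&0\\0&1\end{pmatrix},\qquad
\hat{\mathcal M}=\begin{pmatrix}\mathcal M^2&b\\b^T&2\lambda_4\end{pmatrix},\qquad
b=\begin{pmatrix}\lambda_6'v_1\\ \lambda_7'v_2\\ \lambda_8v_3\end{pmatrix}.
\end{equation}

A neutral point below the vacuum has $R<0$. By (a) and (b), the minimum of $Q$ over $\xi\in\mathcal C$, $x_4\geq0$ is then less than $F$. If (\ref{main1}) and (\ref{main2}) hold, the minimizer has $x_4>0$. The three cases of Section \ref{sec:closed} apply again, with $x_4$ rescaled together with $\xi$. Case 1 violates the copositivity of $K[1234]$, and case 2 that of $K[0k4]$. In case 3 the minimizer is proportional to the $k$-th column of $\hat D$. Imposing $x_4>0$ and $\xi_1\xi_2\xi_3<0$, we get
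\begin{equation}
1<\hat D_{kk}<\min\left(|\hat D_{ik}|,|\hat D_{jk}|\right)\qquad\text{and}\qquad
\hat D_{ik}\hat D_{jk}\hat D_{4k}<0 .
\label{darkpanic}
\end{equation}
Conversely, if (\ref{darkpanic}) holds, take that column with the sign that makes $x_4>0$. Property (c) then gives a point below the vacuum. Including charge breaking through Section \ref{sec:CB}, we find:

\medskip
\emph{Let $\det\hat{\mathcal M}\neq0$. The vacuum is stable for every DM mass if and only if: $\hat{\mathcal M}$ is positive definite; $K[1234]$, $K[0124]$ and $K[034]$ are copositive at $M_\sigma=0$; condition (\ref{main2}) holds; and no $k$ satisfies (\ref{darkpanic}).}

\subsection{Scenario II: a given DM mass}

A point that fails the previous test may still be stable at its actual DM mass. Assume that the quartic part is strictly positive, so that $V$ attains a minimum over neutral points. Points where some component of $x$ vanishes are covered by Section \ref{sec:combined} and by the matrix $K$. It remains to examine the stationary points with $x>0$.

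Define $r=f\sqrt{x_3/(x_1x_2)}$, $\Lambda_r=\Lambda(\lambda_5+\lambda_5'-r)$ and $\mu_r=\mu-(0,0,f^2/r,0)$. These stationary points are the positive solutions of
\begin{equation}
2\Lambda_rx=-\mu_r,\qquad r^2x_1x_2=f^2x_3,
\label{system}
\end{equation}
and their energy is $V=\mu_r\cdot x+x^T\Lambda_rx=\frac12\mu_r\cdot x$.

Let $\Delta(r)=\det\Lambda_r$ and $N(r)=-\frac r2\,\mathrm{adj}(\Lambda_r)\,\mu_r$. The variable $r$ enters only the $(1,2)$ and $(2,1)$ entries of $\Lambda_r$. Hence $\Delta$, $N_1$ and $N_2$ are polynomials of degree at most two, and $N_3$ has degree at most three. Every solution of (\ref{system}) obeys $N=r\Delta\,x$, so $r$ is a root of
\begin{equation}
P(r)=rN_1N_2-f^2\Delta N_3,\qquad \deg P\leq5 .
\label{quintic}
\end{equation}
With Section \ref{sec:CB}, this gives:

\medskip
\emph{For a strictly positive quartic part, the vacuum is stable if and only if: $K[0124]$, $K[0134]$ and $K[0234]$ are copositive; condition (\ref{main2}) holds; and at no positive root of $P$ does (\ref{system}) have a solution $x>0$ with $\frac12\mu_r\cdot x<V_0$.}

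\medskip
Unless $P$ vanishes identically or shares a root with $\Delta$, this means checking at most five points, $x=N/(r\Delta)$.

\section{Diphoton Higgs decay\label{sec:diphoton}}

Let the observed boson $h_0$ be the unit eigenvector $n$ of $\mathcal M^2$ with mass $m=125$ GeV. We define
\begin{equation}
\kappa_i=\frac{vn_i}{v_i},\qquad \kappa_V=C_\beta^2\kappa_1+S_\beta^2\kappa_2,\qquad
q_k=v(\eta n)_k=\kappa_i+\kappa_j-\kappa_k .
\end{equation}
Here $\kappa_1$, $\kappa_2$ and $\kappa_V$ are the bottom, top and gauge couplings relative to the standard model. We assume only $\kappa_1,\kappa_2>|\kappa_3|$.

The term $g_{H^\pm}H^+H^-h_0$ of the potential adds $vg_{H^\pm}F_0/(2M_{H^\pm}^2)$ to the $W$ and fermion loops of the diphoton amplitude, with $F_0$ the scalar loop function of Ref.~\cite{source}. To compute $g_{H^\pm}$, we give the doublets the charged components $(-S_\beta H^+,C_\beta H^+)$. This raises $x_1$ by $S_\beta^2|H^+|^2$ and $x_2$ by $C_\beta^2|H^+|^2$, and gives $x_1x_2-\rho^2=\frac12|H^+|^2(v+\kappa_Vh_0)^2$. To first order in $|H^+|^2$,
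\[
V=V_N(x)+(x_1x_2-\rho^2)\left(\frac{2M^2}{v^2}\frac{t_3}{t_1t_2}-\lambda_5'\right),
\]
where $V_N$ is the neutral potential. Since $\partial V_N/\partial x_i=m^2\kappa_ih_0/v+O(h_0^2)$, we obtain
\begin{equation}
vg_{H^\pm}=m^2(S_\beta^2\kappa_1+C_\beta^2\kappa_2)+2M_{H^\pm}^2\kappa_V-M^2q_3 .
\label{gH}
\end{equation}
At fixed $v_i$, $n$, $m$ and $M_{H^\pm}$, the only free quantity is $M^2$. We now find its exact range.

In the direction $u=\kappa$ we have $\xi=q/2$ and $Q=m^2v^2/8$. Also $q_3>|q_1|,|q_2|$, and $\min_kq_k^2=(|\kappa_1-\kappa_2|-|\kappa_3|)^2$. Condition (\ref{criterion}) thus gives a first bound on $M^2$. A second one comes from orthogonal doublets. At $\sigma_0=0$, Eqs.~(\ref{shift}) and (\ref{QR}) give
\begin{align}
z^T\Lambda(\lambda_5)z&=Q-F\xi_3^2+F(1-\ell)\,u_1u_2,\label{cb1}\\
(V-V_0)\big|_{\chi_0=\rho=0}&=Q-F\xi_3^2+F(1-\ell)\,t_1^2t_2^2 .\label{cb2}
\end{align}
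If $\kappa_3\geq0$, the first must be nonnegative at $u=\kappa$. If $\kappa_3<0$, the second must be nonnegative at $u=\kappa/|\kappa_3|$. With $\epsilon=\max(0,-\kappa_3)$, the two bounds are
\begin{equation}
M^2\leq M_{\max}^2=\min\left\{
\frac{4m^2}{S_{2\beta}^2\,(|\kappa_1-\kappa_2|-|\kappa_3|)^2},\ 
\frac4{q_3^2}\left[\frac{m^2}{S_{2\beta}^2}+(\kappa_1+\epsilon)(\kappa_2+\epsilon)M_{H^\pm}^2\right]\right\},
\label{Mmax}
\end{equation}
where the first entry is omitted if its denominator vanishes.

Conversely, take any $0<M<M_{\max}$ and set $\mathcal M^2=m^2nn^T+m'^2(1-nn^T)$. Through Eqs.~(\ref{tadpole}) and (\ref{mass}) this defines a potential, to which we add a decoupled $\sigma_0$ with $\mu_4^2,\lambda_4>0$. For the index $k$ with the smallest $q_k^2$, and for large $m'$,
\[
D_{kk}=M^2S_\beta^2C_\beta^2\,q_k^2/m^2+O(m'^{-2})<1 .
\]
The Cauchy--Schwarz inequality gives $Q\geq F\xi_k^2/D_{kk}$, so (\ref{criterion}) holds. This suffices if $\lambda_5'\leq0$.

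If $\lambda_5'>0$ we must also check $K[123]$ and $K[012]$, which are the form (\ref{cb1}) and the homogenized form (\ref{cb2}). Each is a fixed form plus $m'^2$ times a nonnegative form that vanishes only for $u\propto\kappa$. In the nonnegative orthant this happens at most on the ray used above, where the fixed form is strictly positive. By compactness of the unit simplex, both matrices are copositive for large $m'$. Thus:

\medskip
\emph{At fixed $v_i$, $n$, $m$ and $M_{H^\pm}$, stability requires $0<M^2\leq M_{\max}^2$, and every interior value occurs in a stable vacuum.}

\medskip
Eq.~(\ref{gH}) turns this into the exact interval for $g_{H^\pm}$, up to its endpoint. For example, in the alignment limit $\kappa_1=\kappa_2=1$, $\kappa_3=0$,
\begin{equation}
m^2\left(1-\frac2{S_{2\beta}^2}\right)\leq vg_{H^\pm}<m^2+2M_{H^\pm}^2 .
\end{equation}
Negative values, which enhance the diphoton rate, can be large only for $T_\beta$ far from one. The interval is optimal for stability alone. Unitarity limits $m'$ and may shorten it.

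\section{The trilinear self-coupling\label{sec:trilinear}}

We insert $h_i=n_ih_0$ in Eq.~(\ref{master}) and use Eqs.~(\ref{factor}) and (\ref{eta}). The coefficient of $h_0^3$ is $\frac12m^2\sum_in_i^3/v_i$ in $Q$, and $q_1q_2q_3/v^3$ in $R$. The fractional deviation of the self-coupling from $3m^2/v$ is therefore
\begin{equation}
\delta g=\sum_{i=1}^3n_i^2\kappa_i-1+\frac{M^2S_{2\beta}^2}{4m^2}\,q_1q_2q_3 .
\label{dg}
\end{equation}
No expansion in $v/M$ or $v/v_3$ has been made. For $n_3=0$, Eqs.~(\ref{gH}) and (\ref{dg}) reduce to the known THDM couplings \cite{KOSY}; the THDM range of the self-coupling was explored numerically in Ref.~\cite{JL}. Since Eq.~(\ref{dg}) is affine in $M^2$, its values at $M^2=0$ and $M^2=M_{\max}^2$ are the exact ends of the interval allowed by stability. We consider two cases.

\begin{enumerate}
\item \emph{No singlet mixing}, as in Ref.~\cite{source}. Here $q_1q_2q_3=-(\kappa_1-\kappa_2)^2(\kappa_1+\kappa_2)$. The normalization $C_\beta^2\kappa_1^2+S_\beta^2\kappa_2^2=1$ gives
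\[
\sum_in_i^2\kappa_i-1=C_\beta^2(\kappa_1-1)^2(\kappa_1+\tfrac12)+S_\beta^2(\kappa_2-1)^2(\kappa_2+\tfrac12).
\]
We use the second entry of (\ref{Mmax}), with $4\kappa_1\kappa_2\leq(\kappa_1+\kappa_2)^2$ and $S_{2\beta}^2\leq1$, and find
\begin{equation}
-(\kappa_1-\kappa_2)^2\left[\frac1{\kappa_1+\kappa_2}+\frac{(\kappa_1+\kappa_2)M_{H^\pm}^2}{4m^2}\right]
\leq\delta g\leq\max_{i=1,2}(\kappa_i-1)^2(\kappa_i+\tfrac12).
\end{equation}
For $0.9\leq\kappa_{1,2}\leq1.1$ and $M_{H^\pm}\leq300$ GeV, the bracket is below $3.63$ and the right side is at most $0.016$. Hence
\begin{equation}
-15\%<\delta g<2\% .
\label{range}
\end{equation}
Ref.~\cite{source} reached $-72\%$ at $M_{H^\pm}=300$ GeV, using the diphoton rate as input and setting $\lambda_1=\lambda_2$, $\lambda_5=\lambda_5'$. Eq.~(\ref{range}) uses the Yukawa couplings as input and needs neither equality.

\item \emph{Singlet mixing.} Now $\delta g$ can be sizable and positive, even for $v_3\gg v$. Take $T_\beta=1$, $M=M_{H^\pm}=2v_3$ and $n=(C_\gamma/\sqrt2,C_\gamma/\sqrt2,S_\gamma)$ with $S_\gamma=0.2$. Give the state $(-1,1,0)/\sqrt2$ the mass $M$, and the third state the mass $2v$. The first of these contributes $\frac F4(\xi_1-\xi_2)^2$ to $Q$. Since $v^2S_\gamma^2/m^2+C_\gamma^2/4<1$, the Cauchy--Schwarz inequality shows that the other two contribute at least $\frac F4(\xi_1+\xi_2)^2$. So $Q\geq\frac F2(\xi_1^2+\xi_2^2)$ and (\ref{criterion}) holds. As $\lambda_5'=0$, the vacuum is stable when $\sigma_0$ is decoupled.

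For $v_3\gg v$ the couplings approach $\lambda_{1,2}\approx0.20$, $\lambda_5\approx0.41$, $\lambda_{6,7}=2$ and $\lambda_3=0^+$, well inside the unitarity limits. We find $\kappa_V\approx0.98$ and
\begin{equation}
\delta g\to C_\gamma^3-1+2C_\gamma S_\gamma^2\,v^2/m^2\approx+24\% .
\end{equation}
\end{enumerate}

\section{Conclusion\label{sec:conclusion}}

We have determined when the electroweak vacuum of the nonuniversal $U(1)'$ model is the global minimum of the tree-level potential. Our findings are:
\begin{enumerate}
\item For two doublets and a singlet with a cubic coupling, conditions (\ref{main1}) and (\ref{main2}) are necessary and sufficient. They extend the THDM discriminant to this potential and use only quantities defined at our vacuum.

\item They imply the upper limits (\ref{order}) on the doublet--singlet couplings. These exclude local minima that satisfy both unitarity and boundedness from below.

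\item With the DM field included, stability for all DM masses has a closed form of the same type. At a given mass, the only further input is the set of roots of the quintic (\ref{quintic}).

\item At fixed Higgs mixing and charged Higgs mass, the sharp bound (\ref{Mmax}) gives the intervals that stability allows for $g_{H^\pm}$ and $\delta g$. Without singlet mixing, Yukawa couplings within $10\%$ of the standard model and $M_{H^\pm}\leq300$ GeV imply $-15\%<\delta g<2\%$. With singlet mixing, stable and unitary points with $\delta g\approx+24\%$ exist.
\end{enumerate}
Loop corrections, which can be important for large quartic couplings or widely separated scales, are not included. We have not updated the relic density and direct detection analysis of Ref.~\cite{source}.

\end{document}
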